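\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\bo}{{\bar 1}}

\begin{document}
\title[Critical points of a pseudohermitian energy]{Homogeneous and inhomogeneous critical points of a pseudohermitian energy in dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cheng, Malchiodi and Yang proved that pseudo-Einstein critical points of $\int(R^2-|A|^2)\,\theta\wedge d\theta$ on closed $3$-manifolds are locally homogeneous. We obtain this conclusion from constant Webster curvature and criticality in the CR structure alone. We also show that some hypothesis beyond criticality is necessary: there are infinitely many inhomogeneous critical points of positive curvature on $S^3$, and embeddable ones on infinitely many Seifert manifolds.
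\end{abstract}
\maketitle

\section{Introduction and statement of the results}

Throughout, $(M,\xi)$ is a closed connected contact $3$-manifold. A pseudohermitian structure on it consists of a complex structure $J$ on $\xi$ and a contact form $\theta$ with $d\theta(\cdot,J\cdot)>0$ on $\xi$. We write $R$ for its Webster curvature and $A_{11}$ for its torsion in a unitary frame, and set $|A|=|A_{11}|$ (see \cite{Lee}). The structure is \emph{pseudo-Einstein} if $R_{,1}=iA_{11,\bo}$. We call it \emph{locally homogeneous} if its lift to the universal cover $\tilde M$ has a transitive automorphism group. Basic examples are the Rossi spheres $(S^3,J_{(s)},\hat\theta)$, which are left-invariant structures on $SU(2)$. For the classification of homogeneous structures see \cite{Ca,Pe}.

Cheng, Malchiodi and Yang \cite{CMY} introduced the energy
\begin{equation}\label{En}
E(J,\theta)=\int_M(R^2-|A|^2)\,\theta\wedge d\theta .
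\end{equation}
They proved that a pseudo-Einstein structure which is critical in both $J$ and $\theta$ is locally homogeneous. Their argument first shows that $R$ is constant. It then uses the pseudo-Einstein condition a second time, to show that the torsion is horizontally parallel. It is natural to ask how far the hypotheses can be weakened, and above all whether every critical point of $E$ is locally homogeneous.

Our first result requires neither the pseudo-Einstein condition nor criticality in $\theta$.

\begin{theorem}\label{T1}
Suppose that $(J,\theta)$ is critical for \eqref{En} with respect to variations of $J$. Then it is locally homogeneous if and only if $R$ is constant. In that case $|A|$ is constant, and $\tilde M$ is a Lie group with a left-invariant frame $X$, $Y=JX$, $T$, where $T$ is the Reeb field, $d\theta(X,Y)=1$ and
\begin{equation}\label{Lie}
[X,Y]=-T,\quad [Y,T]=-(R+|A|)X,\quad [T,X]=-(R-|A|)Y .
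\end{equation}
Moreover $(J,\theta)$ is then pseudo-Einstein and critical in $\theta$.
\end{theorem}

Put $Q=-2\Re\,(R_{,1}-iA_{11,\bo})_{,\bo}$. This is a constant multiple of the CR $Q$-curvature \cite{Hi}.

\begin{corollary}\label{C2}
For a critical point of \eqref{En} the following are equivalent:
\begin{enumerate}
\item[(a)] it is locally homogeneous;
\item[(b)] it is pseudo-Einstein;
\item[(c)] $Q=0$;
\item[(d)] $\int_M QR\,\theta\wedge d\theta\ge0$;
\item[(e)] $R$ is constant.
\end{enumerate}
If $M=S^3$, with any contact structure, these hold exactly when $(J,\theta)$ is isomorphic to a Rossi sphere with a constant multiple of $\hat\theta$.
\end{corollary}

The implication from (b) to (a) is the theorem of \cite{CMY}. Our main result is that these conditions can fail, so that the second question above has a negative answer.

\begin{theorem}\label{T3}
For every integer $k\ge1$ there is a smooth critical point $(J_k,\theta_k)$ of \eqref{En} on $S^3$, invariant under a $2$-torus, such that:
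\begin{enumerate}
\item[(i)] $5R>|A|$ everywhere, and $A$ vanishes exactly on two circles;
\item[(ii)] the set $\{R=|A|\}$ consists of exactly $2k$ tori.
\end{enumerate}
In particular none of them is locally homogeneous, and no two are isomorphic, even after rescaling. The contact structures $\ker\theta_k$ are overtwisted.
\end{theorem}

One might hope to recover homogeneity by assuming embeddability, tightness or small torsion. This fails too. Let $\Gamma_p\subset PSL(2,\mathbb R)$ be the triangle group of type $(2,3,p)$, $p\ge7$, and let $M_p=\Gamma_p\backslash PSL(2,\mathbb R)$.

\begin{theorem}\label{T4}
For infinitely many $p$, the manifold $M_p$ carries a smooth critical point of \eqref{En} whose CR structure is embeddable (so its contact structure is tight), whose Webster curvature is not constant, and which satisfies
\[
|R+1|+|A|\le Cp^{-1}(\log p)^{3/2}
\]
with $C$ independent of $p$.
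\end{theorem}

We do not settle whether the \emph{standard} contact structure on $S^3$ carries critical points other than the Rossi spheres.

When $R$ is constant, criticality in $J$ means $A_{11,0}=2iRA_{11}$. Calvaruso and Perrone \cite{CP} derived local homogeneity from equations of this type under the additional assumption that the volume of small geodesic balls does not depend on the center. The Chern--Hamilton equation $A_{11,0}=0$ was solved on closed manifolds in \cite{MPS,Ho}. As in those papers, we use that $|A|$ is a first integral of the Reeb flow and that frame coefficients stay bounded along its orbits. The proof of Theorem \ref{T3} follows the shooting and reflection scheme of B\"ohm's Einstein metrics on spheres \cite{Bo}. Theorem \ref{T4} rests on a Lyapunov--Schmidt reduction.

Section \ref{S2} records the Euler--Lagrange equations and a convenient moving frame. Theorem \ref{T1} and Corollary \ref{C2} are proved in Section \ref{S3}, Theorem \ref{T3} in Section \ref{S4}, and Theorem \ref{T4} in Section \ref{S5}. The spectral estimates used in Section \ref{S5} are proved in the Appendix.

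\section{Energy functional and moving frames}\label{S2}

\subsection{The Euler--Lagrange equations}
For a unitary coframe $\theta^1$ we have $d\theta=i\theta^1\wedge\theta^\bo$ and
\begin{equation}\label{str}
\begin{aligned}
d\theta^1&=\theta^1\wedge\omega_1^1+A_{\bo\bo}\,\theta\wedge\theta^\bo,\\
d\omega_1^1&=R\,\theta^1\wedge\theta^\bo+A_{11,\bo}\,\theta^1\wedge\theta-A_{\bo\bo,1}\,\theta^\bo\wedge\theta .
\end{aligned}
\end{equation}
The sublaplacian is $\Delta_bf=f_{,1\bo}+f_{,\bo1}$. By the first variation formulas of \cite[Proposition 4]{CMY}, the structure is critical in $J$ if and only if
\begin{equation}\label{ELJ}
R_{,11}=iRA_{11}-\tfrac12A_{11,0},
\end{equation}
and it is critical in $\theta$ if and only if
\begin{equation}\label{ELt}
\Re\,(4R_{,1}-iA_{11,\bo})_{,\bo}=0,\qquad\text{that is,}\qquad Q=3\Delta_bR .
\end{equation}

\subsection{Frames adapted to the torsion}
Write $\theta^1=(e^1+ie^2)/\sqrt2$, so that $d\theta=e^1\wedge e^2$. Let $X,Y,T$ be dual to $e^1,e^2,\theta$. Then $Z_1=(X-iY)/\sqrt2$.

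\begin{lemma}\label{L5}
Let $\alpha,m,f_1,f_2$ be real functions, and put $a=m+\alpha$, $b=m-\alpha$. Then $A_{11}=i\alpha$ and $\omega_1^1=i(f_1e^1+f_2e^2-m\theta)$ if and only if
\begin{equation}\label{frame}
de^1=f_1\,e^1\wedge e^2+a\,e^2\wedge\theta,\qquad de^2=f_2\,e^1\wedge e^2+b\,\theta\wedge e^1 .
\end{equation}
In that case
\begin{gather}
[X,Y]=-T-f_1X-f_2Y,\quad [Y,T]=-aX,\quad [T,X]=-bY,\label{br}\\
R=m-Xf_2+Yf_1-f_1^2-f_2^2,\qquad A_{11,0}=iT\alpha-2m\alpha,\label{RA}\\
Tf_1=-Xa-af_2,\qquad Tf_2=-Yb+bf_1 .\label{Jac}
\end{gather}
\end{lemma}

\begin{proof}
The equations \eqref{frame} are the real and imaginary parts of the first line of \eqref{str}, which determines $\omega_1^1$ and $A_{11}$ uniquely. The brackets \eqref{br} are dual to \eqref{frame}. The formula for $R$ is the $e^1\wedge e^2$ component of the second line of \eqref{str}, and $A_{11,0}=TA_{11}-2\omega_1^1(T)A_{11}$. Finally, \eqref{Jac} expresses $d(de^1)=d(de^2)=0$.
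\end{proof}

\section{Proofs of Theorem \ref{T1} and Corollary \ref{C2}}\label{S3}

In the next two statements we assume that $R$ is constant and that \eqref{ELJ} holds. Thus $A_{11,0}=2iRA_{11}$, and so $T|A|^2=0$. On $\Omega=\{A\ne0\}$ there are two unitary coframes with $A_{11}=i\alpha$, $\alpha=|A|$, and they differ by a sign. We compute on the resulting double cover of $\Omega$. There \eqref{RA} gives
\[
T\alpha=0,\qquad m=R,\qquad a=R+\alpha,\qquad b=R-\alpha .
\]

\begin{proposition}\label{P6}
The function $|A|$ is constant.
\end{proposition}

\begin{proof}
By \eqref{br} and \eqref{Jac},
\begin{gather*}
T(X\alpha)=-bY\alpha,\qquad T(Y\alpha)=aX\alpha,\\
Tf_1=-X\alpha-af_2,\qquad Tf_2=Y\alpha+bf_1 .
\end{gather*}
Since $a$ and $b$ are constant along Reeb orbits, $T^2+ab$ annihilates $X\alpha$ and $Y\alpha$, and
\begin{equation}\label{res}
(T^2+ab)f_1=-2\alpha\,Y\alpha,\qquad (T^2+ab)f_2=2\alpha\,X\alpha .
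\end{equation}
Hence $(T^2+ab)^2f_j=0$ along each orbit. An orbit in $\Omega$ stays in a level set of $|A|$, which is a compact subset of $\Omega$. So $f_j$ is bounded along it.

For any real $\kappa$, a bounded solution on $\mathbb R$ of $(\partial^2+\kappa)^2f=0$ satisfies $(\partial^2+\kappa)f=0$. Indeed it is zero, constant or a sinusoid, according as $\kappa<0$, $\kappa=0$ or $\kappa>0$. Therefore \eqref{res} gives $X\alpha=Y\alpha=0$. Thus $|A|$ is locally constant on $\Omega$, and by continuity it is constant on $M$.
\end{proof}

\begin{lemma}\label{L7}
If $|A|>0$, then $f_1=f_2=0$.
\end{lemma}

\begin{proof}
Now $\Omega=M$, the functions $a\neq b$ are constant, and $Tf_1=-af_2$, $Tf_2=bf_1$. If $R=0$ then $ab<0$, and the bounded solutions $f_j$ of $(T^2+ab)f_j=0$ vanish.

Suppose $R\ne0$, and set
\[
F_1=Xf_2+f_2^2,\qquad F_2=Yf_1-f_1^2,\qquad D=Xf_1-Yf_2+2f_1f_2 .
\]
Since $m=R$, \eqref{RA} says that $F_1=F_2$. Commuting derivatives by \eqref{br}, we find
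\[
TF_1=bD,\qquad TF_2=aD,\qquad TD=-2aF_1-2bF_2=-4RF_1 .
\]
The first two equations give $D=0$, and the third then gives $F_1=F_2=0$. As $Xf_2=-f_2^2$, the function $f_2$ vanishes at its maximum and at its minimum, so $f_2=0$. The same argument applies to $f_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Local homogeneity clearly forces $R$ to be constant. Conversely, let $R$ be constant. We claim that $\tilde M$ has a unitary coframe with
\begin{equation}\label{model}
\omega_1^1=-iR\theta,\qquad A_{11}=i|A|=\mathrm{const}.
\end{equation}
If $A\not\equiv0$, this follows from Proposition \ref{P6} and Lemma \ref{L7}. If $A\equiv0$, then $\omega_1^1+iR\theta$ is closed by \eqref{str}. It therefore defines a flat unitary connection on $T^{1,0}M$, and a parallel frame on $\tilde M$ satisfies \eqref{model}.

By Lemma \ref{L5} we obtain \eqref{Lie}. The fields $X,Y,T$ are complete, because they are orthonormal for a metric lifted from $M$. A simply connected manifold with a complete frame having constant structure coefficients is a Lie group on which that frame is left-invariant. Finally, \eqref{model} gives $A_{11,\bo}=0=R_{,1}$. So the structure is pseudo-Einstein and satisfies \eqref{ELt}.
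\end{proof}

\begin{proof}[Proof of Corollary \ref{C2}]
Theorem \ref{T1} shows that (a) and (e) are equivalent and imply (b). Clearly (b) implies (c), and (c) implies (d). By \eqref{ELt} we have $\int QR=-6\int|R_{,1}|^2$, so (d) implies (e).

If $M=S^3$, the group in Theorem \ref{T1} is compact, which by \eqref{Lie} means $R>|A|$. The Rossi sphere $(J_{(s)},\hat\theta/R_0)$ is a critical point with curvature $(1+2s^2)R_0$ and torsion of norm $2|s|\sqrt{1+s^2}\,R_0$; see \cite[Section 2]{CMY}. These pairs exhaust the range $R>|A|\geq0$, and by \eqref{Lie} the pair $(R,|A|)$ determines the structure.
\end{proof}

\section{Inhomogeneous spheres: proof of Theorem \ref{T3}}\label{S4}

\subsection{A shooting problem}
We shall build the examples from functions $u,R,q$ of a variable $s\geq0$ that solve
\begin{equation}\label{ODE}
u''=-K,\qquad R''=qK,\qquad (qu^2)'=4uR',\qquad\text{where } K=R-qu .
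\end{equation}
They are to be regular at $s=0$, with
\[
u(0)=0,\quad u'(0)=1,\quad R(0)=1-\lambda,\quad R'(0)=\lambda,\qquad 0\le\lambda\le1 .
\]
Writing $u=s\tilde u$, we have
\[
\tilde u(s)=\int_0^1u'(\tau s)\,d\tau,\qquad q(s)=\frac4{\tilde u(s)^2}\int_0^1\tau\,\tilde u(\tau s)R'(\tau s)\,d\tau .
\]
Inserting this into the integrated form of the first two equations gives a fixed point problem for $(u',R,R')$. It is a contraction near the initial values, in the space of bounded holomorphic functions on a small disc, uniformly for complex $\lambda$ near $[0,1]$. So there is a unique solution, analytic in $(s,\lambda)$, and $q(0)=2\lambda$. We continue it to the maximal interval $[0,s_+)$ on which $u>0$ for $s>0$. Put
\[
\beta=qu,\qquad G=uR'+\beta u',\qquad H=uK,
\]
and let $y$ be the solution of
\begin{equation}\label{Hill}
y''+qy=0
\end{equation}
with $y(0)=0$, $y'(0)=1$.

\begin{lemma}\label{L8}
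The following identities hold:
\begin{gather}
(\beta u^5)'=4Gu^4,\qquad (5R-\beta)'=G/u,\label{m1}\\
(Gu^{-5})'=-6\beta u'^2u^{-6},\qquad (uR+\tfrac12u'^2)'=G,\label{m2}\\
H'=u'R-3uR',\qquad H''=-KR-2u'R'-3qH .\label{H}
\end{gather}
Moreover $H=y\tilde y$, where $\tilde y$ solves \eqref{Hill} and $\tilde y(0)=1-\lambda$. If $\lambda=1$ then $\tilde y=-y$.
\end{lemma}

\begin{proof}
The third equation of \eqref{ODE} reads $u\beta'=4uR'-\beta u'=4G-5\beta u'$, which gives \eqref{m1}. Since $uR''+\beta u''=0$, we have
\[
G'=u'(R'+\beta')=u'(5G-6\beta u')/u .
\]
This is the first identity of \eqref{m2}, and the second is immediate. Differentiating $H=uR-qu^2$ twice gives \eqref{H}. Next, $KR'-K'R=K\beta'-K'\beta=q'H+q(Ku'-K'u)$, and therefore
\[
H'''=KR'-K'R-2qKu'-3(qH)'=-4qH'-2q'H .
\]
Products of two solutions of \eqref{Hill} satisfy the same third order equation. The initial values of $H,H',H''$ are $0$, $1-\lambda$ and $-(1-\lambda)^2-2\lambda$. They agree with those of $y\tilde y$ if $\tilde y(0)=1-\lambda$ and $\tilde y'(0)=-\frac12(1-\lambda)^2-\lambda$.
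\end{proof}

Let $\lambda>0$. Then $G=3\lambda s+O(s^2)$. As long as $G$ stays positive, \eqref{m1} shows that $\beta u^5$ and $5R-\beta$ increase from nonnegative initial values. Hence
\begin{equation}\label{pos}
0<\beta<5R\ \text{ on }(0,s]\quad\text{whenever } G>0\text{ on }(0,s).
\end{equation}

\begin{lemma}\label{L9}
If $\lambda>0$ and $G>0$ on $(0,s_+)$, then $y$ has infinitely many zeros in $(0,s_+)$.
\end{lemma}

\begin{proof}
Suppose not. By Sturm's separation theorem $\tilde y$ also has finitely many zeros. So $y$ and $K$ do not vanish on some $[s_1,s_+)$ with $s_1>0$. Below, $c$ and $C$ denote positive constants.

Assume first that $s_+<\infty$. Then $u$ is bounded. Indeed, if $K>0$ then $u$ is concave. If $K<0$ then $R''<0$, so $R$ is bounded above, and $u''=\beta-R<4R$. By \eqref{m2}, $G\le Cu^5$ is bounded on $[s_1,s_+)$, and so is $uR+\frac12u'^2$. Since $5uR>u\beta\ge cu^{-4}$, the function $u$ is bounded away from zero. It follows that $u'$, $R$, $\beta$ and $R'=(G-\beta u')/u$ are bounded. The solution then continues past $s_+$, a contradiction.

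Thus $s_+=\infty$. On $[s_1,\infty)$ the function $|y|$ is positive and concave, hence nondecreasing. Also $5R>5R-\beta\ge c$ there. For $\Psi=\sqrt{u|y|}$ we compute
\[
\frac{\Psi''}{\Psi}=\frac12\Big(\frac{u''}u+\frac{y''}y\Big)-\frac14\Big(\frac{u'}u-\frac{y'}y\Big)^2\le-\frac R{2u}.
\]
So $\Psi\Psi''\le-\frac12R|y|\le-c$. In particular $\Psi$ is concave, so $\Psi\le Cs$, and then $\Psi''\le-c/(Cs)$. This forces $\Psi'\to-\infty$, which contradicts $\Psi>0$.
\end{proof}

\begin{proposition}\label{P10}
For every $k\ge1$ there are $\lambda\in(0,1)$ and $\ell>0$ with the following properties. The functions $u,R,q$ are analytic on $[0,\ell]$ and symmetric under $s\mapsto\ell-s$. On $(0,\ell)$ we have $u>0$ and $0<\beta<5R$. The function $K$ has exactly $2k$ zeros in $[0,\ell]$, the function $y$ has exactly $k$ zeros in $(0,\ell)$, and $y(\ell)\ne0$.
\end{proposition}

\begin{proof}
Let $\mathcal U$ be the set of $\lambda\in(0,1]$ for which $G$ has a zero in $(0,s_+)$, and let $\sigma=\sigma(\lambda)$ be the first such zero. By \eqref{pos}, $\beta>0$ near $\sigma$. The zeros of the analytic function $u'$ are isolated, so by \eqref{m2} $G$ changes sign at $\sigma$. Hence $\mathcal U$ is relatively open and $\sigma$ is continuous on it. At $s=\sigma$ we have, by \eqref{H},
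\begin{equation}\label{sig}
uR'=-\beta u',\qquad H'=u'(R+3\beta).
\end{equation}

\emph{Step 1: small $\lambda>0$ belong to $\mathcal U$, and for them $H>0$ on $(0,\sigma]$.} For $\lambda=0$ the solution is $u=s-s^2/2$, $R=K=1$, $q=0$, on $[0,2)$. On compact subsets of $[0,2)$ we can write $\beta=\lambda\beta_1+O(\lambda^2)$ and $G=\lambda G_1+O(\lambda^2)$. The pair $(\beta_1,G_1)$ satisfies the first equations of \eqref{m1} and \eqref{m2} with $u=s-s^2/2$, and $\beta_1=2s+O(s^2)$.

Suppose $G_1\ge0$ on $(0,2)$. Then $\beta_1u^5\ge c>0$ on $[1,2)$, and so $(G_1u^{-5})'\le-6c\,u'^2u^{-11}$. The right side is not integrable at $2$, a contradiction. So $G_1(s_1)<0$ for some $s_1<2$. For small $\lambda>0$ we then have $G(s_1)<0$, and $K>0$ on $[0,s_1]$.

\emph{Step 2: $1\notin\mathcal U$.} For $\lambda=1$ we have $H=-y^2\le0$. Hence $u''\ge0$, $u'\ge1$, and $2HH''-H'^2+4qH^2=0$. By \eqref{H} the last identity reads
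\[
2uK^2R+4Hu'R'+2qH^2+H'^2=0 .
\]
If $\sigma$ existed, \eqref{pos} and \eqref{sig} would give $R>0$, $q>0$, $R'<0$ and $H'>0$ at $\sigma$. All four terms would be nonnegative and the last positive, which is impossible.

\emph{Step 3: counting zeros.} Let $(0,\lambda_*)$ be the component of $\mathcal U$ containing the small values of $\lambda$. Then $\lambda_*\le1$ and $\lambda_*\notin\mathcal U$. By Lemma \ref{L9} and continuous dependence on $\lambda$, the number of zeros of $y$ in $(0,\sigma(\lambda))$ tends to infinity as $\lambda\uparrow\lambda_*$.

For $\lambda<1$ the solutions $y,\tilde y$ are independent, so the zeros of $H$ are simple. Let $\gamma(s,\lambda)$ be the continuous argument of $H'+iH$ with $\gamma(0,\lambda)=0$. At each zero of $H$ we have $\partial_s\gamma=1$, so $\gamma$ crosses multiples of $\pi$ only upwards. The continuous function $\gamma(\sigma(\lambda),\lambda)$ is therefore less than $\pi$ for small $\lambda$, and tends to infinity as $\lambda\uparrow\lambda_*$.

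Choose $\lambda$ for which it equals $k\pi+\pi/2$. Then $H$ has exactly $k$ zeros in $(0,\sigma]$, none of them at $\sigma$, and $H'(\sigma)=0$. By \eqref{pos} and \eqref{sig}, $u'(\sigma)=R'(\sigma)=0$.

\emph{Step 4: reflection.} The system \eqref{ODE} is invariant under $s\mapsto2\sigma-s$. By uniqueness the solution is symmetric about $\sigma$, and so it extends to $[0,\ell]$ with $\ell=2\sigma$. Since $K(0)=1-\lambda>0$, the function $K$ has exactly $2k$ zeros. The function $H=y\tilde y$ has $2k+2$ zeros in $[0,\ell]$, including both endpoints. By Sturm's theorem they belong alternately to $y$ and $\tilde y$, starting with $y$. This gives the assertions about $y$.
\end{proof}

\subsection{Construction of the pseudohermitian structure}

\begin{proof}[Proof of Theorem \ref{T3}]
Take the solution of Proposition \ref{P10}. Parametrize $S^3=\{|z_1|^2+|z_2|^2=2\ell\}$ by $z_1=\sqrt{2s}\,e^{ix_1}$ and $z_2=\sqrt{2(\ell-s)}\,e^{ix_2}$. For $0<s<\ell$ put $w=\sqrt{2u}$ and
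\begin{gather*}
\theta=y(s)\,dx_1+y(\ell-s)\,dx_2,\qquad \eta=y'(s)\,dx_1-y'(\ell-s)\,dx_2,\\
e^1=ds/w,\qquad e^2=w\eta .
\end{gather*}
Both $y(s)$ and $y(\ell-s)$ solve \eqref{Hill}. Hence
\[
d\theta=e^1\wedge e^2,\qquad d\eta=-q\,ds\wedge\theta,\qquad \theta\wedge d\theta=y(\ell)\,ds\wedge dx_1\wedge dx_2\neq0 .
\]
Let $J$ be the CR structure with unitary coframe $(e^1+ie^2)/\sqrt2$.

\emph{Smoothness.} Near $z_1=0$ use the coordinates $(z_1,x_2)$. There $s$ and $s\,dx_1$ are smooth, so $\theta$ extends as a smooth contact form. Since $u=s+O(s^2)$ and $y'(0)=1$, the quadratic form $(e^1)^2+(e^2)^2$ equals
\[
\frac{ds^2}{2s}+2s\,dx_1^2=|dz_1|^2
\]
plus a combination of $ds^2$, $(s\,dx_1)^2$, $s\,dx_1dx_2$ and $s\,dx_2^2$ with coefficients analytic in $s$. So it extends smoothly and is positive definite on $\ker\theta$. Hence $J$ extends smoothly. The symmetry $(s,x_1,x_2)\mapsto(\ell-s,x_2,x_1)$ takes care of $z_2=0$.

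\emph{Criticality.} We have $de^1=0$ and $de^2=w'e^1\wedge e^2+2\beta\,\theta\wedge e^1$. Thus Lemma \ref{L5} applies with
\[
f_1=0,\quad f_2=w',\quad m=\beta,\quad \alpha=-\beta,\quad X=w\partial_s .
\]
The fields $Y$ and $T$ annihilate functions of $s$. By \eqref{RA} the Webster curvature is $\beta-ww''-w'^2=\beta-u''=R$, and $A_{11,0}=2\beta^2$. Using $\omega_1^1(Z_1)=-\omega_1^1(Z_\bo)=w'/\sqrt2$, we get
\begin{gather*}
R_{,11}=\tfrac12\big(w(wR')'-ww'R'\big)=uR'',\qquad iRA_{11}-\tfrac12A_{11,0}=\beta K,\\
4R_{,1}-iA_{11,\bo}=\frac{4wR'-w\beta'-2w'\beta}{\sqrt2}=\frac{4uR'-(u\beta)'}{\sqrt u}.
\end{gather*}
The last two equations of \eqref{ODE} now give \eqref{ELJ} and \eqref{ELt} for $0<s<\ell$. By continuity they hold on all of $S^3$.

Since $|A|=\beta$ and $R-|A|=K$, properties (i) and (ii) follow from Proposition \ref{P10} and $R(0)>0$. Finally, let $s_1$ be the first positive zero of $y$. The disc $\{s\le s_1,\ x_2=0\}$ is tangent to $\ker\theta$ along its boundary, so it is an overtwisted disc.
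\end{proof}

\begin{remark}
The plane curve $(y(s),y(\ell-s))$ turns monotonically through the angle $k\pi+\pi/2$. For even $k$, the contact structure $\ker\theta_k$ is therefore obtained from the standard one by $k/2$ full Lutz twists, and these do not change the homotopy class of the plane field \cite[Chapter 4]{Ge}. By Eliashberg's classification \cite{El}, all $\ker\theta_k$ with $k$ even are isotopic. Thus a single contact structure on $S^3$ carries infinitely many non-isomorphic inhomogeneous critical points.
\end{remark}

\section{Embeddable examples: proof of Theorem \ref{T4}}\label{S5}

\subsection{Reduction to the base orbifold}
The manifold $M_p$ is the unit tangent bundle of the orbifold $\Sigma=\Gamma_p\backslash\mathbb H^2$, which has a metric $g_0$ of curvature $-1$. Tensors on $\Sigma$ are $\Gamma_p$-invariant tensors on $\mathbb H^2$. Let $\theta_0$ be the connection form on $M_p$ whose differential is the area form $dv_0$.

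For any metric $g$ on $\Sigma$, write $dv_g=c_g\,dv_0+d\eta$ with $c_g>0$ constant, and put $\theta_g=c_g\theta_0+\eta$. Let $J_g$ be the lift to $\ker\theta_g$ of the complex structure of $g$. Then $(J_g,\theta_g)$ has vanishing torsion, and its Webster curvature is the Gauss curvature $K_g$. In particular $J_g$ is embeddable, as is the CR structure of every compact Sasakian manifold \cite{MY}.

For a function $\psi$ on $\Sigma$, the transformation laws of \cite[Section 5]{Lee} give, for $(J_g,e^{-\psi}\theta_g)$,
\begin{equation}\label{conf}
R=e^\psi\big(K_g+2\Delta_g\psi-|\nabla\psi|_g^2\big),\qquad |A|=e^\psi\,\big|\psi_{,11}+\psi_{,1}^2\big|_g .
\end{equation}
Thus $E(J_g,e^{-\psi}\theta_g)=2\pi c_g\,\mathcal G(g,\psi)$, where
\[
\mathcal G(g,\psi)=\int_\Sigma\Big[\big(K_g+2\Delta_g\psi-|\nabla\psi|^2_g\big)^2-\big|\psi_{,11}+\psi_{,1}^2\big|_g^2\Big]dv_g .
\]
Define $\mathcal F(\phi,\psi)=\mathcal G(e^{2\phi}g_0,\psi)+\operatorname{Area}(e^{2\phi}g_0)$.

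\begin{lemma}\label{L12}
If $(\phi,\psi)$ is a smooth critical point of $\mathcal F$ and $g=e^{2\phi}g_0$, then $(J_g,e^{-\psi}\theta_g)$ is a critical point of $E$.
\end{lemma}

\begin{proof}
A sphere with three cone points carries no nonzero holomorphic quadratic differential. Hence every symmetric $2$-tensor on $\Sigma$ has the form $fg+\mathcal L_Vg$. Since $\mathcal G+\operatorname{Area}$ is invariant under diffeomorphisms, it is stationary under all variations of $(g,\psi)$. So $\mathcal G$ is stationary under those that fix $dv_g$.

Every $S^1$-invariant deformation of our pseudohermitian structure on $\ker\theta_g$ comes from such a variation. Hence $E$ is stationary under $S^1$-invariant variations. The gradient of $E$ is itself $S^1$-invariant, so it vanishes.
\end{proof}

From now on derivatives are taken with respect to $g_0$. The symbol $\int f$ stands for $p\int_\Sigma f\,dv_0$, and $\langle\cdot,\cdot\rangle$ is the corresponding inner product. We put
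\[
\Lambda=\log p,\qquad \|f\|_k^2=\int|(1-\Delta)^{k/2}f|^2 .
\]
Positive constants $c,C$ do not depend on $p$. Integration by parts in constant curvature shows that $\|f\|_k^2$ is uniformly equivalent to $\sum_{j\le k}\int|\nabla^jf|^2$. The following facts about the eigenvalues of $-\Delta$ on $\Sigma$ are proved in the Appendix.

\begin{proposition}\label{P13}
For all large $p$:
\begin{enumerate}
\item[(a)] $\sup|\nabla^jf|\le C_j\|f\|_{j+2}$ for every function $f$ on $\Sigma$.
\item[(b)] Positive eigenvalues are at least $c/\Lambda$. Eigenvalues in $[5,7]$ are simple, and any two of them differ by at least $c/\Lambda$.
\item[(c)] Each eigenvalue in $[5,7]$ has an eigenfunction $\varphi$ with $\|\varphi\|_0=1$ and $\int\varphi^3\ge c\Lambda^{-3/2}$.
\end{enumerate}
Moreover:
\begin{enumerate}
\item[(d)] For infinitely many $p$ there is an eigenvalue in $(6,6+C/p]$.
\end{enumerate}
\end{proposition}

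\subsection{Expansion of the functional}
Put
\[
S=1+\Delta\phi-2\Delta\psi+|\nabla\psi|^2,\qquad N=\psi_{,11}+\psi_{,1}^2-2\phi_{,1}\psi_{,1}.
\]
For $g=e^{2\phi}g_0$, formula \eqref{conf} becomes
\begin{equation}\label{RS}
R=-e^{\psi-2\phi}S,\qquad |A|=e^{\psi-2\phi}|N| .
\end{equation}
Hence $p\mathcal F=\int(e^{-2\phi}S^2+e^{2\phi}-e^{-2\phi}|N|^2)$. Completing the square,
\begin{equation}\label{F}
p\mathcal F=\mathrm{const}+\int\Big[(e^{-\phi}S-e^\phi)^2+2|\nabla\psi|^2-e^{-2\phi}|N|^2\Big].
\end{equation}
We replace $\phi$ by the variable $\chi$ defined by
\[
\phi=\chi+2\Delta(\Delta-2)^{-1}\psi .
\]
This change of variables and its inverse are uniformly bounded in each norm $\|\cdot\|_k$. The linear part of $e^{-\phi}S-e^\phi$ is now $(\Delta-2)\chi$.

\begin{lemma}\label{L14}
The quadratic part of \eqref{F} in $h=(\chi,\psi)$ is $\frac12\langle Lh,h\rangle$, where
\[
Lh=\Big(2(\Delta-2)^2\chi,\ -\tfrac12\Delta(\Delta+6)\psi\Big).
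\]
If $\Delta\varphi=-\mu\varphi$, the cubic part at $h=(0,\varphi)$ equals $\dfrac{\mu^3}{\mu+2}\displaystyle\int\varphi^3$.
\end{lemma}

\begin{proof}
In curvature $-1$ we have $\psi_{,11\bo}=\frac12(\Delta\psi)_{,1}-\psi_{,1}$. Hence $\int|\psi_{,11}|^2=\frac14\int\psi\,\Delta(\Delta-2)\psi$, which gives the first statement.

For $h=(0,\varphi)$ we have $\phi=\nu\varphi$ with $\nu=2\mu/(\mu+2)$, and the first square in \eqref{F} is of fourth order. The cubic part is therefore
\[
2\nu\int\varphi|\varphi_{,11}|^2+2(2\nu-1)\Re\int\varphi_{,\bo\bo}\,\varphi_{,1}^2 .
\]
Let $I=\int\varphi^3$. We integrate by parts, using $\varphi_{,1\bo}=-\frac\mu2\varphi$ and $\varphi_{,11\bo}=-(\frac\mu2+1)\varphi_{,1}$. This gives successively
\begin{gather*}
\int\varphi|\varphi_{,1}|^2=\frac\mu4I,\qquad \int\varphi_{,\bo\bo}\,\varphi_{,1}^2=\mu\int\varphi|\varphi_{,1}|^2=\frac{\mu^2}4I,\\
\int\varphi|\varphi_{,11}|^2=-\frac{\mu^2}4I+\Big(\frac\mu2+1\Big)\frac\mu4I=\frac{\mu(2-\mu)}8I .
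\end{gather*}
Substituting these proves the second statement.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
Take a large $p$ and an eigenvalue $\mu$ as in Proposition \ref{P13}(d). Choose $\varphi$ as in (c), and put $I=\int\varphi^3$ and $e=(0,\varphi)$. Let $\mathcal H^k$ be the space of pairs $h=(\chi,\psi)$ with $\|h\|_k<\infty$ and $\int\psi=0$. Adding a constant to $\psi$ does not change $\mathcal F$, so the gradient of $p\mathcal F$ maps $\mathcal H^8$ to $\mathcal H^4$. Write this gradient as $Lh+\mathcal N(h)$.

In the variables $(\phi,\psi)$, the gradient is a finite sum of contractions of covariant derivatives of order at most four, multiplied by $1$ or $e^{\pm2\phi}$. By Proposition \ref{P13}(a) and the Leibniz rule, products of tensors satisfy $\|ff'\|_4\le C\|f\|_4\|f'\|_4$. So $\mathcal N$ is a power series with bounds independent of $p$, beginning with a quadratic term $\mathcal N_2$. In particular, for $\|h\|_8,\|h'\|_8\le1$,
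\begin{gather*}
\|\mathcal N(h)-\mathcal N(h')\|_4\le C(\|h\|_8+\|h'\|_8)\|h-h'\|_8,\\
\|\mathcal N(h)-\mathcal N_2(h)\|_4\le C\|h\|_8^3 .
\end{gather*}

Let $\Pi$ be the orthogonal projection onto $e^\perp$. By Proposition \ref{P13}(b), every positive eigenvalue other than $\mu$ has distance at least $c/\Lambda$ from both $0$ and $6$. Hence $L:\mathcal H^8\cap e^\perp\to\mathcal H^4\cap e^\perp$ is invertible, and its inverse has norm at most $C\Lambda$. For $0<\varepsilon\le\Lambda^{-2}$ the map
\[
v\longmapsto-L^{-1}\Pi\,\mathcal N(\varepsilon e+v)
\]
is therefore a contraction of the ball $\|v\|_8\le\varepsilon$ in $e^\perp$. Its fixed point $v_\varepsilon$ depends continuously on $\varepsilon$, and $\|v_\varepsilon\|_8\le C\Lambda\varepsilon^2$.

At $h=\varepsilon e+v_\varepsilon$ the gradient is a multiple of $e$. By Lemma \ref{L14} the factor is
\[
\langle Lh+\mathcal N(h),e\rangle=-\frac{\mu(\mu-6)}2\,\varepsilon+\frac{3\mu^3I}{\mu+2}\,\varepsilon^2+O(\Lambda\varepsilon^3).
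\]
Since $I\ge c\Lambda^{-3/2}$, this is a positive multiple of
\[
\varepsilon-\varepsilon_0+O(\Lambda^{5/2}\varepsilon^2),\qquad\text{where}\quad 0<\varepsilon_0=\frac{(\mu-6)(\mu+2)}{6\mu^2I}\le\frac{C\Lambda^{3/2}}p .
\]
For large $p$ it changes sign on $[\varepsilon_0/2,2\varepsilon_0]$. We obtain a critical point $h=\varepsilon e+v_\varepsilon$ of $\mathcal F$ with $\varepsilon$ in this interval.

By Proposition \ref{P13}(a), $(\phi,\psi)$ is $O(\varepsilon)$ in $C^6$. At $\phi=\psi=0$ the principal symbol of the Euler--Lagrange system of $\mathcal F$ at a covector $\zeta$ is given by the nondegenerate quadratic form $|\zeta|^4\big((\phi-2\psi)^2-\frac14\psi^2\big)$. The system is thus elliptic at our solution, which is therefore smooth. Lemma \ref{L12} gives a critical point of $E$ with embeddable CR structure.

Finally, \eqref{RS} gives $|R+1|+|A|\le C\varepsilon\le Cp^{-1}\Lambda^{3/2}$. It also shows that $R=-1-\psi-(\Delta-2)\chi$ up to terms of second order. Hence
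\[
\langle R,\varphi\rangle=-\varepsilon+O(\Lambda\varepsilon^2)\ne0,
\]
and $R$ is not constant.
\end{proof}

\section*{Appendix}

We prove Proposition \ref{P13}. The estimate of the nonradial part below adapts Roelcke's lower bound for the cuspidal spectrum of the modular group \cite{Ro}.

Let $o\in\mathbb H^2$ be fixed by a rotation of order $p$ in $\Gamma_p$. Let $t$ be the distance from $o$, and let $B_\rho=\{t<\rho\}$. The Voronoi cell $P$ of $o$ in the orbit $\Gamma_po$ is a regular $p$-gon with angles $2\pi/3$. It consists of $p$ fundamental domains, so $\int f=\int_Pf\,dv_0$. Its inradius $r_1$ and circumradius $r$ satisfy
\[
\cosh r_1=\frac1{2\sin(\pi/p)},\qquad \cosh r=\frac{\cot(\pi/p)}{\sqrt3},\qquad \sinh r_1=\frac{\sqrt3}2\sinh r .
\]
In particular $r=\Lambda+O(1)$ and $\sinh r\le p/(\sqrt3\pi)$.

\medskip\noindent\emph{Proof of (a).}
Distinct points of $\Gamma_po$ are at distance at least $2r_1$. Suppose two of them lie in an open disc of radius $\rho<2r_1$ and subtend the angle $\gamma$ at its center. By convexity of the distance function, $\sinh r_1<\sinh\rho\,\sin(\gamma/2)$. For $\rho=r$ this gives $\gamma>2\pi/3$, so the disc contains at most two points of the orbit. For $\rho=r+1$ it gives $\gamma\ge c$, so the disc contains at most $C$ of them.

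For an invariant function $f\ge0$, unfolding shows that $\int_{B_\rho}f$ is the integral over $z\in P$ of $f(z)$ times the number of orbit points at distance less than $\rho$ from $z$. Hence
\begin{equation}\label{unf}
\int_Pf\le\int_{B_r}f\le2\int_Pf,\qquad \int_{B_{r+1}}f\le C\int_Pf .
\end{equation}
Now (a) follows from the Sobolev inequality on unit discs centered in $P$.

\medskip\noindent\emph{Proof of (b).}
Let $f$ be a combination of eigenfunctions with eigenvalues at most $7$, and let $\bar f$ be its average over circles about $o$. The angular frequencies of $f$ are multiples of $p$. So for $\rho\le r$,
\begin{equation}\label{ang}
\int_{B_\rho}(f-\bar f)^2\le\frac{\sinh^2\rho}{p^2}\int_{B_\rho}|\nabla f|^2\le\frac{14\sinh^2\rho}{p^2}\,\|f\|_0^2 .
\end{equation}
Since $14/(3\pi^2)<1/2$, the case $\rho=r$ together with \eqref{unf} gives
\begin{equation}\label{rad}
\tfrac12\|f\|_0^2\le\int_{B_r}\bar f^2\le2\|f\|_0^2 .
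\end{equation}
If $f$ is an eigenfunction with eigenvalue $\mu\le7$, then $\bar f=f(o)\Phi_\mu$, where
\[
\Phi_\mu''+\coth t\;\Phi_\mu'+\mu\Phi_\mu=0,\qquad\Phi_\mu(0)=1 .
\]
By \eqref{rad}, $f(o)\ne0$. So $\mu$ is simple. Let $f_\mu$ be its eigenfunction with $f_\mu(o)=1$.

Let $0<\mu\le7$. Since $\Phi_\mu'^2+\mu\Phi_\mu^2$ decreases, $|\Phi_\mu|\le1$. Integrating the equation then gives $|\Phi_\mu'|\le\mu$, so $|\Phi_\mu-1|\le\mu t$. Apply \eqref{rad} to $f_\mu-1$, noting that $f_\mu$ is orthogonal to constants:
\[
|P|\le\|f_\mu-1\|_0^2\le2\mu^2r^2|B_r|\le4\mu^2r^2|P| .
\]
Thus $\mu\ge1/(2r)$.

Now let $\mu\in[5,7]$ and write $\mu=\frac14+\kappa^2$. The function $W=\sqrt{\sinh t}\,\Phi_\mu$ solves
\[
W''+\Big(\kappa^2+\frac1{4\sinh^2t}\Big)W=0 .
\]
For $t\ge1$ the perturbation $1/(4\sinh^2t)$ is integrable. So $W'^2+\kappa^2W^2$ stays between two positive constants, and variation of constants gives $|\partial_\mu W|\le Ct$. Consequently
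\begin{gather*}
|\Phi_\mu|\le Ce^{-t/2},\qquad |\partial_\mu\Phi_\mu|\le C(1+t)e^{-t/2},\\
c\Lambda\le\int_{B_r}\Phi_\mu^2\le C\Lambda .
\end{gather*}
If $\mu\ne\mu'$ are eigenvalues in $[5,7]$, then $f_\mu$ and $f_{\mu'}$ are orthogonal, and \eqref{rad} yields
\[
c\Lambda\le\|f_\mu-f_{\mu'}\|_0^2\le2\int_{B_r}(\Phi_\mu-\Phi_{\mu'})^2\le C|\mu-\mu'|^2\Lambda^3 .
\]
This proves (b).

\medskip\noindent\emph{Proof of (c).}
Let $\varphi=f_\mu/\|f_\mu\|_0$. By the above, $\varphi(o)\ge c\Lambda^{-1/2}$, and by (a), $|\varphi|\le C$. By \eqref{ang}, $\int_{B_{r/2}}(\varphi-\bar\varphi)^2\le C/p$. The Cauchy--Schwarz inequality then gives
\[
\int_{B_{r/2}}\varphi^3=\varphi(o)^3\int_{B_{r/2}}\Phi_\mu^3+O(p^{-1/2}).
\]

Let $z\in P\setminus B_{r/2}$. The circle about $o$ through $z$ has length at least $cp^{1/2}$. So among the images of the unit disc about $z$ under the $p$ rotations fixing $o$, at least $cp^{1/2}$ are pairwise disjoint. They all lie in $B_{r+1}$. By \eqref{unf} and local elliptic estimates, $\varphi(z)^2\le Cp^{-1/2}$. Hence $\int_{P\setminus B_{r/2}}|\varphi|^3\le Cp^{-1/4}$. Also $\int_{\mathbb H^2\setminus B_{r/2}}|\Phi_\mu|^3\le Cp^{-1/4}$. Altogether,
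\[
\int\varphi^3=\varphi(o)^3\int_{\mathbb H^2}\Phi_\mu^3+O(p^{-1/4}).
\]

Now $\Phi_\mu(t)$ is the Legendre function $P_{-1/2+i\kappa}(\cosh t)$. The triple product formula of Bros, Epstein, Gaudin, Moschella and Pasquier \cite[(1)--(2), with $d=2$]{BE} states that, for real $\kappa$,
\[
\int_1^\infty P_{-1/2+i\kappa}(x)^3\,dx=\frac1{4\pi^2}\,\frac{\big|\Gamma(\frac14+\frac{3i\kappa}2)\big|^2\,\big|\Gamma(\frac14+\frac{i\kappa}2)\big|^6}{\big|\Gamma(\frac12+i\kappa)\big|^6}.
\]
The right side is positive and continuous in $\kappa$. So $\int_{\mathbb H^2}\Phi_\mu^3\ge c$ for $\mu\in[5,7]$, and (c) follows.

\medskip\noindent\emph{Proof of (d).}
Let $0=\mu_0(p)<\mu_1(p)\le\cdots$ be the eigenvalues. The orbifold $\Sigma$ is the double of the triangle $\{0\le x\le\pi,\ 0\le t\le\rho_p(x)\}$ with the metric $dt^2+p^{-2}\sinh^2t\,dx^2$, where
\[
\cosh\rho_p(x)=\frac{\cos(x/p)}{\sqrt{4\sin^2(\pi/p)-\sin^2(x/p)}} .
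\]
Thus $\rho_p(x)=\log\big(2p/\sqrt{4\pi^2-x^2}\big)+O(p^{-2})$ in $C^1[0,\pi]$, and $\rho_{p+1}-\rho_p=O(1/p)$ in $C^1$.

Fix a smooth function $\omega$ equal to $0$ on $(-\infty,-1]$ and to $1$ on $[0,\infty)$. The map
\[
(t,x)\longmapsto\Big(t+\omega(t-r_1)\big(\rho_{p+1}(x)-\rho_p(x)\big),\ x\Big)
\]
takes the triangle for $p$ onto the triangle for $p+1$. It is bi-Lipschitz with constant $1+O(1/p)$, because $p^{-1}\sinh t\ge c$ wherever $\omega(t-r_1)\neq0$. By the min-max principle,
\begin{equation}\label{slow}
\mu_j(p)\le(1+C/p)\,\mu_j(p+1)\qquad\text{for all } j .
\end{equation}

For each $n\ge1$ with $2n+2<r_1$, consider the radial function equal to $\sin(\pi t/2)/\sqrt{\sinh t}$ on $[2n,2n+2]$ and to zero elsewhere. It defines a function on $\Sigma$ with Rayleigh quotient at most $\frac14+\frac{\pi^2}4<3$. These functions have disjoint supports. So for each fixed $j$ we have $\mu_j(p)<3$ once $p$ is large.

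Given any large $p_0$, choose $j$ with $\mu_j(p_0)>6$. There is then some $p\ge p_0$ with $\mu_j(p)>6\ge\mu_j(p+1)$. By \eqref{slow}, $\mu_j(p)\le6+C/p$. This proves (d). \hfill$\square$

\begin{thebibliography}{99}

\bibitem{Bo} B\"ohm, C., \textit{Inhomogeneous Einstein metrics on low-dimensional spheres and other low-dimensional spaces}, Invent. Math. 134 (1998) 145--176.

\bibitem{BE} Bros, J., Epstein, H., Gaudin, M., Moschella, U. and Pasquier, V., \textit{Triangular invariants, three-point functions and particle stability on the de Sitter universe}, Comm. Math. Phys. 295 (2010) 261--288; arXiv:0901.4223.

\bibitem{CP} Calvaruso, G. and Perrone, D., \textit{Torsion and homogeneity on contact metric three-manifolds}, Ann. Mat. Pura Appl. 178 (2000) 271--285.

\bibitem{Ca} Cartan, \'E., \textit{Sur la g\'eom\'etrie pseudo-conforme des hypersurfaces de l'espace de deux variables complexes}, Ann. Mat. Pura Appl. 11 (1932) 17--90.

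\bibitem{CMY} Cheng, J.-H., Malchiodi, A. and Yang, P., \textit{A characterization of homogeneous three-dimensional CR manifolds}, Rev. Mat. Iberoam. 40 (2024) 2325--2338. Statement numbers refer to arXiv:2309.02278.

\bibitem{El} Eliashberg, Y., \textit{Classification of overtwisted contact structures on 3-manifolds}, Invent. Math. 98 (1989) 623--637.

\bibitem{Ge} Geiges, H., \textit{An introduction to contact topology}, Cambridge University Press, 2008.

\bibitem{Hi} Hirachi, K., \textit{Scalar pseudo-Hermitian invariants and the Szeg\H{o} kernel on three-dimensional CR manifolds}, in Complex geometry (Osaka, 1990), Lecture Notes in Pure and Appl. Math. 143, Dekker, 1993, 67--76.

\bibitem{Ho} Hozoori, S., \textit{Anosov contact metrics, Dirichlet optimization and entropy}, arXiv:2311.15397.

\bibitem{Lee} Lee, J. M., \textit{The Fefferman metric and pseudohermitian invariants}, Trans. Amer. Math. Soc. 296 (1986) 411--429.

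\bibitem{MY} Marinescu, G. and Yeganefar, N., \textit{Embeddability of some strongly pseudoconvex CR manifolds}, Trans. Amer. Math. Soc. 359 (2007) 4757--4771.

\bibitem{MPS} Mitsumatsu, Y., Peralta-Salas, D. and Slobodeanu, R., \textit{On the existence of critical compatible metrics on contact $3$-manifolds}, arXiv:2311.15833.

\bibitem{Pe} Perrone, D., \textit{Homogeneous contact Riemannian three-manifolds}, Illinois J. Math. 42 (1998) 243--256.

\bibitem{Ro} Roelcke, W., \textit{\"Uber die Wellengleichung bei Grenzkreisgruppen erster Art}, S.-B. Heidelberger Akad. Wiss. Math.-Nat. Kl. (1953/55) 159--267.

\end{thebibliography}
\end{document}
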